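\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, enumerate, mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ini}{in}

\newcommand{\Icc}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}

\title{Codimension up to Symmetry by Deleting a Column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Nagel, Nguyen, and R\"omer proved that the codimension along an $\Inc^i$-invariant chain of ideals is eventually a linear function, and they identified its slope as a covering number. We give a short proof of this theorem. It uses only the pigeonhole principle and the description of Krull dimension by independent sets of variables. The argument applies directly to arbitrary ideals, and it expresses the slope without reference to a monomial order.
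\end{abstract}

\maketitle

\section{Introduction}

Many families of ideals in commutative algebra and algebraic statistics are defined for every number of variables and are preserved when the variables are relabeled. Such families have strong finiteness properties \cite{AH07,Co67,HS12}, and their numerical invariants tend to follow simple patterns once the number of variables is large; see \cite{JLR} for a survey. This note is concerned with the codimension.

Let $K$ be a field, and let $c\ge1$ and $i\ge0$ be integers. We write $\N=\{1,2,\dots\}$, and for $n\in\N$ we put $[n]=\{1,\dots,n\}$ and
\[
 R_n=K[X_n],\quad\text{where }\ X_n=\{x_{k,j}\mid k\in[c],\ j\in[n]\}.
\]
We picture $X_n$ as a matrix with $c$ rows and $n$ columns. A chain $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ is $\Inc^i$-invariant if it is compatible with all increasing relabelings of the columns that fix the first $i$ of them (see Section~\ref{sec2}). This includes the chains that are invariant under all permutations of the columns.

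Nagel and R\"omer \cite[Theorem 7.10]{NR17} showed that $\codim I_n$ is eventually linear in $n$ when the ideals are graded. They deduced this from the shape of a rational equivariant Hilbert series. Krone, Leykin, and Snowden \cite{KLS} reproved the rationality by means of regular languages, and Nagel \cite{Na} combined the two methods to treat modules. Le, Nagel, Nguyen, and R\"omer determined the slope. They attached a covering number $\gamma_i(\Icc)$ to every $\Inc^i$-invariant chain of monomial ideals and proved in \cite[Theorem 3.8]{LNNR} that, for some integer $D(\Icc)$,
\begin{equation}\label{eq:main}
 \codim I_n=\gamma_i(\Icc)\,n+D(\Icc)\quad\text{for }\ n\gg0.
\end{equation}
Passing to initial ideals, they extended the result to arbitrary chains \cite[Corollary 3.12]{LNNR}.

Their proof starts from the stabilization theorem of Hillar and Sullivant \cite{HS12} and a reduction to squarefree ideals. It then forms $2^c$ auxiliary $\Inc^{i+1}$-invariant chains, establishes recursions for both the codimension and the covering number in terms of these chains, and proceeds by induction on the so-called $q$-invariant. The induction rests on further results from \cite{LNNR2,NR17}.

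We prove \eqref{eq:main} for all chains at once, with none of these tools (see Theorem~\ref{codim}). The dimension of $R_n/I_n$ is the largest size of a set of variables that is algebraically independent modulo $I_n$. When $n$ is large, such a set has the same pattern in many columns, and a pattern that is repeated often enough has at most $a=c-\gamma_i(\Icc)$ elements. Deleting one of these columns leaves a set that is independent modulo $I_{n-1}$. Hence the integers $\dim R_n/I_n-an$ are eventually non-increasing. They are also bounded below, and so they are eventually constant.

Several ingredients come from earlier work. The invariant $\gamma_i$ is due to \cite{LNNR}; we only rephrase its definition so that it applies to every ideal. The proof in \cite{LNNR} also ends by playing a one-step inequality against a linear bound. What is new here is the direct derivation of that inequality. Independent sets of variables are a classical tool (see, e.g., \cite{KW}). For a prime ideal they form a matroid, and the growth of the rank in symmetric families of matroids was studied by Kir\'aly, Rosen, and Theran \cite[Section 4]{KRT}. For an edge ideal they are the independent sets of a graph, whose behavior along invariant chains was investigated by Hoang, Koley, and Le \cite{HKL}.

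Section~\ref{sec2} recalls invariant chains and the required dimension theory. The theorem and its consequence for initial ideals are proved in Section~\ref{sec3}.

\section{Preliminaries}\label{sec2}

Let $\Inc^i$ be the monoid of strictly increasing maps $\pi\colon\N\to\N$ with $\pi(j)=j$ for all $j\le i$. For $m\le n$ set
\[
 \Inc^i_{m,n}=\{\pi\in\Inc^i\mid \pi(m)\le n\}.
\]
Each $\pi\in\Inc^i_{m,n}$ induces an injective $K$-algebra homomorphism
\[
 \pi\colon R_m\to R_n,\qquad x_{k,j}\mapsto x_{k,\pi(j)}.
\]
If $m\ge i$, then every strictly increasing map $[m]\to[n]$ that fixes $1,\dots,i$ extends to an element of $\Inc^i_{m,n}$, and we will specify elements in this way.

A chain $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ is \emph{$\Inc^i$-invariant} if
\[
 \pi(I_m)\subseteq I_n\quad\text{whenever }\ m\le n\ \text{ and }\ \pi\in\Inc^i_{m,n}.
\]
Taking for $\pi$ the identity gives $I_n\subseteq I_{n+1}$. Since an injection $[m]\to[n]$ extends to a permutation of $[n]$, a chain with $\Sym(n)(I_m)\subseteq I_n$ for all $m\le n$ is $\Inc^i$-invariant for every $i$.

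Let $J\subsetneq R_n$ be an ideal. A subset $Y\subseteq X_n$ is \emph{independent modulo $J$} if $J\cap K[Y]=0$. We use two textbook facts (see \cite[Chapter 13]{Ei}): one has $\codim J=cn-\dim R_n/J$, and the dimension of a finitely generated domain over $K$ equals its transcendence degree. The second fact has the following well-known reformulation.

\begin{lem}\label{dimension}
For every ideal $J\subsetneq R_n$,
\[
 \dim R_n/J=\max\{\#Y\mid Y\subseteq X_n\text{ is independent modulo }J\}.
\]
\end{lem}

\begin{proof}
If $J$ is prime, this holds because a transcendence basis of the fraction field of $R_n/J$ can be chosen among the images of the variables. In general, $J$ avoids the multiplicative set $K[Y]\setminus\{0\}$ if and only if some prime ideal $P\supseteq J$ does. It remains to take the maximum over all primes $P\supseteq J$.
\end{proof}

\section{Codimension along an invariant chain}\label{sec3}

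We begin with the invariant that gives the slope.

\begin{defn}\label{def:cover}
For $C\subseteq[c]$ let
\[
 X_n(C)=\{x_{k,j}\mid k\in[c]\setminus C,\ i<j\le n\}.
\]
We call $C$ an \emph{$i$-cover} of an ideal $J\subsetneq R_n$ if $X_n(C)$ is independent modulo $J$, and we denote by $\gamma_i(J)$ the least cardinality of an $i$-cover of $J$.
\end{defn}

The set $[c]$ is always an $i$-cover, so $0\le\gamma_i(J)\le c$. Now let $\Icc=(I_n)_{n\ge1}$ be an $\Inc^i$-invariant chain of proper ideals. As $I_n\subseteq I_{n+1}$ and $X_n(C)\subseteq X_{n+1}(C)$, every $i$-cover of $I_{n+1}$ is an $i$-cover of $I_n$. Thus the sequence $\gamma_i(I_n)$ is non-decreasing and bounded, and we may define
\[
 \gamma_i(\Icc)=\gamma_i(I_n)\quad\text{for }\ n\gg0.
\]

\begin{remark}\label{monomial}
For monomial ideals these are the notions of \cite{LNNR}. Indeed, a monomial ideal $J$ meets $K[X_n(C)]$ trivially if and only if none of its minimal monomial generators lies in that ring. This says that each minimal generator involving only columns $j>i$ is divisible by a variable from a row in $C$, which is \cite[Definition 3.1]{LNNR}.

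For a chain of monomial ideals, $\gamma_i(\Icc)$ is defined in \cite{LNNR} as $\gamma_i(I_r)$, where $r$ is such that $\Inc^i_{r,n}(I_r)$ generates $I_n$ for all $n\ge r$. This is the eventual value used above. To see this, suppose that a monomial of $I_n$ lies in $K[X_n(C)]$, where $n\ge r$. It is divisible by $\pi(u)$ for some monomial $u\in I_r$ and some $\pi\in\Inc^i_{r,n}$. Since $\pi$ preserves rows and fixes the first $i$ columns, $u$ lies in $K[X_r(C)]$. So $I_r$ and $I_n$ have the same $i$-covers.
\end{remark}

\begin{example}
Let $i=0$ and $1\le t\le c$, and let $I_n$ be generated by the $t$-minors of the matrix $(x_{k,j})$. Assume $n\ge t$. If at least $t$ rows lie outside $C$, then $K[X_n(C)]$ contains a $t$-minor. Otherwise, setting the rows in $C$ to zero kills $I_n$ and fixes $K[X_n(C)]$, so that $C$ is a $0$-cover. Hence $\gamma_0(\Icc)=c-t+1$, in accordance with the classical formula $\codim I_n=(c-t+1)(n-t+1)$.
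\end{example}

\begin{convention}
If $I_m=R_m$ for some $m$, then $I_n=R_n$ for all $n\ge m$. In \cite{LNNR} both $\codim I_n$ and $\gamma_i(\Icc)$ are then declared to be $\infty$, and \eqref{eq:main} holds trivially. We therefore consider only chains of proper ideals.
\end{convention}

By Remark~\ref{monomial}, the monomial case of the following statement is \cite[Theorem 3.8]{LNNR}.

\begin{thm}\label{codim}
For every $\Inc^i$-invariant chain $\Icc=(I_n)_{n\ge1}$ of proper ideals there is an integer $D(\Icc)$ with
\[
 \codim I_n=\gamma_i(\Icc)\,n+D(\Icc)\quad\text{for }\ n\gg0.
\]
\end{thm}

The invariance of the chain enters through one observation.

\begin{lem}\label{pullback}
Let $\pi\in\Inc^i_{m,n}$, and let $Z\subseteq X_m$ and $Y\subseteq X_n$ satisfy $\pi(Z)\subseteq Y$. If $Y$ is independent modulo $I_n$, then $Z$ is independent modulo $I_m$.
\end{lem}

\begin{proof}
The injective map $\pi$ sends $I_m\cap K[Z]$ into $I_n\cap K[Y]=0$.
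\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Put $d_n=\dim R_n/I_n$ and $a=c-\gamma_i(\Icc)$, and fix $r>i$ such that $\gamma_i(I_n)=\gamma_i(\Icc)$ for all $n\ge r$. If $n\ge r$ and $C$ is an $i$-cover of $I_n$ of least cardinality, then the independent set $X_n(C)$ has $a(n-i)$ elements. So Lemma~\ref{dimension} gives
\begin{equation}\label{eq:bound}
 d_n\ge a(n-i)\quad\text{for all }\ n\ge r.
\end{equation}
We claim that
\begin{equation}\label{eq:step}
 d_{n-1}\ge d_n-a\quad\text{for all }\ n\ge i+2^c(r-i).
\end{equation}

Fix such an $n$, and note that $n>r$. By Lemma~\ref{dimension}, there is a set $Y\subseteq X_n$ with $d_n$ elements that is independent modulo $I_n$. For $i<j\le n$ let
\[
 C_j=\{k\in[c]\mid x_{k,j}\notin Y\}.
\]
Since $[c]$ has only $2^c$ subsets, there are $r-i$ indices $i<j_{i+1}<\dots<j_r\le n$ for which $C_j$ is one and the same set $C$. Let $\pi\in\Inc^i_{r,n}$ send $t$ to $j_t$ for $i<t\le r$. Then $\pi(X_r(C))\subseteq Y$, so $C$ is an $i$-cover of $I_r$ by Lemma~\ref{pullback}. Therefore $\#C\ge\gamma_i(\Icc)$, which means that $Y$ has at most $a$ elements in column $j_r$.

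Now we delete this column. Let $\sigma\colon[n-1]\to[n]$ be the strictly increasing map whose image omits $j_r$. It fixes $1,\dots,i$ because $j_r>i$. The set
\[
 Z=\{x\in X_{n-1}\mid \sigma(x)\in Y\}
\]
has at least $d_n-a$ elements, and it is independent modulo $I_{n-1}$ by Lemma~\ref{pullback}. In view of Lemma~\ref{dimension}, this proves \eqref{eq:step}.

The integers $d_n-an$ are eventually non-increasing by \eqref{eq:step} and bounded below by \eqref{eq:bound}. Hence they are eventually equal to a constant, which we call $-D(\Icc)$. For $n\gg0$ we obtain
\[
 \codim I_n=cn-d_n=\gamma_i(\Icc)\,n+D(\Icc).\qedhere
\]
\end{proof}

Finally, we recover the description of the slope by initial ideals given in \cite[Corollary 3.12]{LNNR}. A monomial order $\le$ on $\bigcup_{n\ge1}R_n$ \emph{respects} $\Inc^i$ if $u\le v$ implies $\pi(u)\le\pi(v)$ for all monomials $u,v$ and all $\pi\in\Inc^i$.

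\begin{cor}\label{initial}
Let $\Icc$ be as in Theorem~\ref{codim}, and suppose that the monomial order $\le$ respects $\Inc^i$. Then $\ini_\le(\Icc)=(\ini_\le(I_n))_{n\ge1}$ is an $\Inc^i$-invariant chain, and
\[
 \dim R_n/I_n=\big(c-\gamma_i(\ini_\le(\Icc))\big)\,n-D(\ini_\le(\Icc))\quad\text{for }\ n\gg0.
\]
Moreover, $\gamma_i(\ini_\le(\Icc))=\gamma_i(\Icc)$ and $D(\ini_\le(\Icc))=D(\Icc)$, so neither number depends on the order.
\end{cor}

\begin{proof}
For $0\ne f\in I_m$ and $\pi\in\Inc^i_{m,n}$ one has $\pi(\ini_\le(f))=\ini_\le(\pi(f))\in\ini_\le(I_n)$. Thus $\ini_\le(\Icc)$ is $\Inc^i$-invariant. It is a standard fact that $\dim R_n/J=\dim R_n/\ini_\le(J)$ for every ideal $J\subsetneq R_n$ and every monomial order (see, e.g., \cite[Section 3]{BC}). Now apply Theorem~\ref{codim} to both chains and compare coefficients.
\end{proof}

\end{document}
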